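\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[Conservation laws with arbitrary measure data]{Scalar conservation laws with continuous flux\\ and arbitrary signed measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

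\begin{document}

\begin{abstract}
We show that the Cauchy problem for a one-dimensional scalar conservation law is well posed for every continuous flux and every finite signed initial measure. If the flux is Lipschitz continuous, the measure need not be finite. Solutions are selected by an entropy inequality on the graph of their primitive. For bounded fluxes this inequality is equivalent to the compatibility condition of Bertsch, Smarrazzo, Terracina and Tesei, imposed almost everywhere with respect to the singular part. We also characterize the fluxes which regularize instantaneously, and prove a conjecture of the same authors on the finiteness of waiting times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
$$
\begin{cases}
u_t+[H(u)]_x=0&\text{in } S:=\R\times(0,T)\\
u=u_0&\text{in }\R\times\{0\},
\end{cases}\leqno{(CL)}
$$
where $u_0$ is a signed Radon measure. The only standing assumption is
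$$
H\in C(\R),\qquad H(0)=0. \leqno{(H_0)}
$$

Superlinear fluxes such as $u^p$, $p>1$, for which the solution is a function at positive times, were studied by Liu and Pierre \cite{LP}. If $H$ grows at most linearly, singular parts can survive. Demengel and Serre \cite{DS} observed that Kru\v zkov's inequalities then no longer determine the solution.

Bertsch, Smarrazzo, Terracina and Tesei found a \emph{compatibility condition} at the Dirac masses which restores uniqueness. After treating nonnegative data \cite{B1,B2}, they proved in \cite{B3} that $(CL)$ has exactly one compatible entropy solution if
\begin{equation}\label{old}
H\in W^{1,\infty}(\R),\qquad u_{0s}\ \text{is a finite sum of Dirac masses},
\end{equation}
where $u_{0s}$ is the singular part of $u_0$. Their later papers \cite{B6} admit unbounded Lipschitz fluxes. To our knowledge, the restriction to finitely many Dirac masses has remained throughout. It is tied to the method of \cite{B3}, which solves a boundary value problem between consecutive atoms. That method does not apply if the atoms are dense or if $u_0$ has a Cantor part.

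We remove both assumptions in \eqref{old}. Our main result, Theorem \ref{main}, is that $(CL)$ is well posed for \emph{every} $H$ satisfying $(H_0)$ and \emph{every} finite signed measure. For Lipschitz $H$ it is well posed for every signed Radon measure. The selection criterion is Kru\v zkov's inequality with test functions which also depend on a primitive of $u$.

For bounded $H$ this criterion is equivalent to the condition of \cite{B3}, required at $|u_{0s}|$-almost every point (Theorem \ref{equiv}). Hence the existence and uniqueness theorem of \cite{B3} holds with no hypothesis on the initial measure (Corollary \ref{cor}). For unbounded $H$ we do not compare our criterion with the conditions used in \cite{B6}.

Two further results come out of the proof. First, positive singular parts disappear instantaneously for all finite data if and only if $H(p)-cp$ is unbounded on $(0,\infty)$ for every $c\in\R$ (Theorem \ref{smooth}). In \cite{B1} such a criterion was obtained under assumptions which imply convexity or concavity for large $p$. Second, if $H\in W^{1,\infty}(\R)$ is not constant near $+\infty$, every positive singularity disappears in finite time (Theorem \ref{wait}). For Dirac masses this was conjectured in \cite{B5}, and proved there in special cases.

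The argument goes through the Hamilton--Jacobi problem
$$
U_t+H(U_x)=0\ \text{ in }S,\qquad U(\cdot,0)=U_0,\qquad\text{where } U_0'=u_0. \leqno{(HJ)}
$$
Section \ref{s:lip} contains two estimates for its Lipschitz solutions. In Section \ref{s:hj} we show that the Lipschitz solutions starting above $U_0$ and those starting below it leave no gap between them. Since $(HJ)$ is a contraction in the uniform norm, it is enough to prove this for step functions, and so the structure of $u_{0s}$ plays no role. In Section \ref{s:wp} we prove that the function caught between the two families gives a solution of $(CL)$, and that the primitive of any solution lies between them. Sections \ref{s:comp} and \ref{s:wait} deal with bounded fluxes.

Several ideas are borrowed. Primitives are used to prove uniqueness in \cite{LP}, and the link between $(CL)$ and $(HJ)$ under \eqref{old} is established in \cite{B4,B5}. The absence of a gap is the non-fattening property of the level set method \cite{BSS,GS}, where the time shift in Case 2 of Proposition \ref{gap} is a familiar device. Lifting $BV$ functionals to the graph goes back to \cite{DM}, and doubling of variables to \cite{K}. A measure of nonlinearity similar to \eqref{Delta} is used for bounded solutions in \cite{M}.

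\section{Preliminaries}

We write $p^\pm=\max\{\pm p,0\}$ and $\sgn_\pm p=\pm\chi_{\{\pm p>0\}}$, and $\omega_\ep$ denotes a standard even mollifier. Let $\cM(\R)$ be the space of signed Radon measures, and $\cM_b(\R)$ the subspace of finite ones, with norm $\|\mu\|=|\mu|(\R)$. The Lebesgue decomposition is written $\mu=\mu_r\,dx+\mu_s$. Weak* convergence is tested on $C_c(\R)$.

We say that $\mu_n\to\mu$ \emph{strictly} in $\cM_b(\R)$ if $\mu_n\wto\mu$ and $\|\mu_n\|\to\|\mu\|$. In this case $|\mu_n|\wto|\mu|$, and $\limsup|\mu_n|(C)\le|\mu|(C)$ for every closed set $C$.

If $f\in C(\R)$ has finite limits $f_\pm=\lim_{p\to\pm\infty}f(p)/|p|$, we set
\begin{equation}\label{fmu}
f(\mu)=f(\mu_r)\,dx+f_+\mu_s^++f_-\mu_s^- .
\end{equation}
With $\Phi(p)=\sqrt{1+p^2}-1$, let $E(\mu)=\Phi(\mu)(\R)$. Since $\Phi$ is convex, $\mu\mapsto\Phi(\mu)(\Omega)$ is weakly* lower semicontinuous for every open set $\Omega$, and $E(\omega_\ep*\mu)\le E(\mu)$. In particular $E(\omega_\ep*\mu)\to E(\mu)$.

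Let $\cB$ be the set of functions $Z$ with $Z'\in\cM_b(\R)$, and $\cL$ the set of Lipschitz functions in $\cB$. For $Z\in BV_{loc}(\R)$ and a continuous function $g$, which may also depend on $x$ and $t$, put
$$
g[Z](x)=\int_0^1g\big((1-\theta)Z(x^-)+\theta Z(x^+)\big)\,d\theta .
$$
If $G\in C^1(\R)$ and $G'=g$, the chain rule in $BV$ reads $G(Z)'=g[Z]Z'$.

\begin{lem}\label{barrier}
Let $Z_n,Z\in BV_{loc}(\R)$, $Z_n\to Z$ in $L^1_{loc}(\R)$, $V\in\cL$ and $\delta>0$.

\noindent$(i)$ If $|Z_n'|\wto|Z'|$, $Z\le V$ a.e.\ in an open set $\Omega$, and $K\subset\Omega$ is compact, then $Z_n\le V+\delta$ a.e.\ in $K$ for large $n$.

\noindent$(ii)$ If $Z_n'\to Z'$ strictly and $Z\le V$ a.e.\ in $\R$, then $Z_n\le V+\delta$ a.e.\ in $\R$ for large $n$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, $Z_n\to Z$ a.e.\ and $Z_n(x_n)>V(x_n)+\delta$ at continuity points $x_n\to x\in[-\infty,\infty]$. If $x$ is finite, then for a.e.\ $a<x<b$ and large $n$
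$$
2Z_n(x_n)\le Z_n(a)+Z_n(b)+|Z_n'|([a,b]).
$$
Letting $n\to\infty$ and then $a,b\to x$ gives $\limsup Z_n(x_n)\le\max Z(x^\pm)\le V(x)$, a contradiction. If $x=\infty$, which occurs only in $(ii)$, use $Z_n(x_n)\le Z_n(a)+|Z_n'|([a,\infty))$ and let $n\to\infty$, then $a\to\infty$. The case $x=-\infty$ is symmetric.
\end{proof}

\begin{lem}\label{resh}
Let $Z_n\to Z$ in $L^1_{loc}(\R)$, with $\|Z_n\|_\infty+\|Z_n'\|$ bounded. Let $\phi(x,y)$ be continuous and vanish for large $|x|$.

\noindent$(i)$ If $\phi\ge0$ and $k\in\R$, then $\liminf\langle|Z_n'-k|,\phi[Z_n]\rangle\ge\langle|Z'-k|,\phi[Z]\rangle$.

\noindent$(ii)$ If $E(Z_n')\to E(Z')$, then $\langle f(Z_n'),\phi[Z_n]\rangle\to\langle f(Z'),\phi[Z]\rangle$ for every $f$ as in \eqref{fmu}.
\end{lem}

\begin{proof}
We use Reshetnyak's theorems \cite[Theorems 2.38 and 2.39]{AFP}. They concern $\int F(z,\frac{d\alpha}{d|\alpha|})\,d|\alpha|$, where $\alpha$ is a finite vector measure on an open set and $F(z,\nu)$ is continuous, positively $1$-homogeneous in $\nu$, and bounded for $|\nu|=1$. This functional is weakly* lower semicontinuous if $F$ is nonnegative and convex in $\nu$. For any such $F$, convex or not, it is continuous along weakly* convergent sequences whose total variations converge to that of the limit.

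Let $\alpha_Z=D\chi_{\{y<Z(x)\}}$ in $I\times\R$, where $I$ is a large bounded interval whose endpoints are not atoms of $Z'$. This measure is the unit normal times arc length on the graph of $Z$, completed by vertical segments. Hence (see \cite{DM})
$$
|\alpha_Z|(I\times\R)=|I|+\Phi(Z')(I),
$$
and $\langle f(Z'),\phi[Z]\rangle$ is the above functional at $\alpha_Z$ for $F=\phi\,|\nu_2|f(\nu_1/|\nu_2|)$, extended by continuity to $\nu_2=0$. Moreover $\alpha_{Z_n}\wto\alpha_Z$.

For $(i)$ we may take $F=\phi\,|\nu_1+k\nu_2|$, because $\nu_2\le0$ on graphs. In $(ii)$, lower semicontinuity on $I$ and on $\R\setminus\overline I$ gives $\Phi(Z_n')(I)\to\Phi(Z')(I)$, so the continuity theorem applies.
\end{proof}

We next recall the classical theory. For $V_0\in\cL$, problem $(HJ)$ has a unique bounded Lipschitz viscosity solution $V(t)=\cS_tV_0$. The comparison principle holds between $V$ and bounded semicontinuous sub- and supersolutions \cite{Ba,CrL}. The maps $\cS_t$ form an order preserving semigroup on $\cL$, which fixes constants and commutes with their addition.

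The function $v=V_x$ is the Kru\v zkov solution with datum $v_0=V_0'$ \cite{KR,K}. It satisfies
\begin{equation}\label{class}
\inf v_0\le v\le\sup v_0,\qquad \|(v(t)-\tilde v(t))^+\|\le\|(v_0-\tilde v_0)^+\|,\qquad E(v(t))\le E(v_0),
\end{equation}
where $\tilde v$ is a second such solution. For $t_1<t_2$, $k\in\R$ and compactly supported Lipschitz $\varphi\ge0$,
\begin{equation}\label{kru}
\Big[\int(v-k)^\pm\varphi\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big\{(v-k)^\pm\varphi_t+\sgn_\pm(v-k)[H(v)-H(k)]\varphi_x\big\}\,dxdt .
\end{equation}
The statements about $v$ are usually given for smooth $H$. They extend to $(H_0)$ by locally uniform approximation of $H$. Indeed, the viscosity solutions then converge uniformly, and at each time their derivatives are precompact in $L^1_{loc}$ by the contraction estimate applied to translates.

Finally, viscosity solutions are preserved by each of the substitutions
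\begin{equation}\label{sym}
\begin{gathered}
(V,H)\to\big(-V,\,-H(-\,\cdot)\big),\qquad (V,H)\to\big(-V(-x,t),\,-H\big),\\
(V,H)\to\big(V(x+ct,t),\,H(p)-cp\big).
\end{gathered}
\end{equation}

\section{Results}

Let $c_\pm=\lim_{p\to\pm\infty}H(p)/p$ if this limit exists and is finite, and $c_\pm=0$ otherwise. We call $H$ \emph{saturated at $\pm\infty$} if $H(p)-c_\pm p$ is bounded for $\pm p>0$. For $\mu\in\cM(\R)$ and $k\in\R$ set
\begin{gather*}
H(\mu)=H(\mu_r)+c_+\mu_s^+-c_-\mu_s^-,\\
q_k^\pm(\mu)=\sgn_\pm(\mu_r-k)[H(\mu_r)-H(k)]+c_\pm\mu_s^\pm,\qquad q_k=q_k^++q_k^- .
\end{gather*}

\begin{definition}\label{ent}
An \emph{entropy solution} of $(CL)$ is a weakly* continuous map $u:[0,T]\to\cM(\R)$ such that:

\noindent$(i)$ $u(0)=u_0$, and $|u(t)|\wto|u_0|$ as $t\to0^+$;

\noindent$(ii)$ $H(u_r)\in L^1_{loc}(S)$, and there is a \emph{potential} $U\in C([0,T];L^1_{loc}(\R))$ with $U_x=u$ and $U_t=-H(u)$ in $\mathcal D'(S)$;

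\noindent$(iii)$ $|u-k|_t+[q_k(u)]_x\le0$ in $\mathcal D'(S)$ for all $k\in\R$.

\noindent It is called \emph{finite} if $\sup_t\|u(t)\|<\infty$, $\|u(t)\|\to\|u_0\|$ as $t\to0^+$, and $H(u_r)\chi_{\{|u_r|>1\}}\in L^1(\R\times(s,T))$ for all $s>0$.
\end{definition}

\begin{remark}\label{same}
Let $H$ grow at most linearly. In \cite{B3} one requires instead the weak formulation and the entropy inequalities with their initial terms. The weakly* continuous representative of such a solution satisfies Definition \ref{ent}: take $U=U_0-\int_0^tH(u)\,ds$, and use $k=0$ and lower semicontinuity for $(i)$. Conversely, the solution constructed below satisfies $|u(t)-k|\wto|u_0-k|$ for all $k$, so it also satisfies the inequalities with initial terms.

If in addition $u_0$ is finite, every entropy solution is finite. Indeed, for each $\delta>0$ there is $L_\delta$ with $|q_0(u)|\le\delta+L_\delta|u|$. Integrating $(iii)$ with $k=0$ over trapezoids whose sides move with speed $L_\delta$ gives $\|u(t)\|\le\|u_0\|+2\delta t$.
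\end{remark}

\begin{definition}\label{adm}
An entropy solution is \emph{admissible} if, with $W_k:=U-kx+tH(k)$,
\begin{equation}\label{graph}
\int_0^T\big\{\langle|u-k|,\xi_t[W_k]\rangle+\langle q_k(u),\xi_x[W_k]\rangle\big\}\,dt\ge0
\end{equation}
for all $k\in\R$ and all nonnegative $\xi=\xi(x,t,w)\in C^1(S\times\R)$ which vanish for $(x,t)$ outside a compact subset of $S$.
\end{definition}

For bounded solutions \eqref{graph} adds nothing. It is \eqref{kru} with $\varphi=\xi(x,t,W_k)$, since
\begin{equation}\label{cancel}
(u-k)\,\partial_tW_k+[H(u)-H(k)]\,\partial_xW_k=0 .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $(H_0)$ hold.

\noindent$(i)$ For every $u_0\in\cM_b(\R)$ problem $(CL)$ has a unique finite admissible solution $u(t)=S_tu_0$. The maps $S_t$ form a semigroup on $\cM_b(\R)$ which extends Kru\v zkov's semigroup on $L^1\cap L^\infty$, and
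\begin{equation}\label{contr}
\|(S_tu_0-S_t\tilde u_0)^+\|\le\|(u_0-\tilde u_0)^+\| .
\end{equation}
If $u_{0n}\to u_0$ strictly, then $S_tu_{0n}\wto S_tu_0$ for every $t$.

\noindent$(ii)$ If $H$ is Lipschitz continuous, then for every $u_0\in\cM(\R)$ problem $(CL)$ has a unique admissible solution. Ordered data give ordered solutions.
\end{theorem}

Now let $H$ be bounded, so that $c_\pm=0$. The singular parts of an entropy solution then do not increase in time (see \cite{B3}; the proof is recalled in Section \ref{s:comp}). More precisely,
\begin{equation}\label{lambda}
u_s^\pm(t)=\lambda(\cdot,t)\,u_{0s}^\pm\quad\text{for a.e.\ }t,
\end{equation}
where $\lambda$ is a Borel function with values in $[0,1]$, nonincreasing in $t$. The \emph{waiting time} $\tau(x)=\sup\{t:\lambda(x,t)>0\}$, with $\sup\emptyset=0$, is defined for $|u_{0s}|$-a.e.\ $x$.

\begin{definition}\label{compat}
Let $H$ be bounded. An entropy solution satisfies the \emph{compatibility condition} if, for both signs and for $u_{0s}^\pm$-a.e.\ $x_0$,
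\begin{equation}\label{cc}
\esslim_{x\to x_0^+}\int q_k^\mp(u_r(x,t))\,\beta(t)\,dt\ \le\ 0\ \le\ \esslim_{x\to x_0^-}\int q_k^\mp(u_r(x,t))\,\beta(t)\,dt
\end{equation}
for all $k\in\R$ and all nonnegative $\beta\in C^1_c(0,\tau(x_0))$.
\end{definition}

The limits always exist (see Section \ref{s:comp}). Under \eqref{old} this is exactly the condition of \cite{B3}.

\begin{theorem}\label{equiv}
Let $H$ be bounded and satisfy $(H_0)$. An entropy solution is admissible if and only if it satisfies the compatibility condition.
\end{theorem}

Together with Theorem \ref{main} and Remark \ref{same} this gives:

\begin{corollary}\label{cor}
Let $H$ be bounded and satisfy $(H_0)$, and let $u_0\in\cM(\R)$. If $H$ is Lipschitz continuous or $u_0$ is finite, then $(CL)$ has exactly one entropy solution which satisfies the compatibility condition. Under \eqref{old} it is the solution of \cite{B3}.
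\end{corollary}

To describe the regularizing effect, set
\begin{equation}\label{Delta}
\Delta(N)=\max_{0\le\theta\le1}|H(\theta N)-\theta H(N)|\qquad(N\ne0).
\end{equation}
Note that a primitive $U_0$ of $u_0$ satisfies $\osc U_0\le\|u_0\|$.

\begin{theorem}\label{smooth}
Let $(H_0)$ hold and $u_0\in\cM_b(\R)$. If $t\Delta(N)>2\osc U_0$, then
\begin{equation}\label{bound}
S_tu_0\le N\quad\text{if }N>0,\qquad S_tu_0\ge N\quad\text{if }N<0 .
\end{equation}
If $H$ is not saturated at $\pm\infty$, then $(S_tu_0)^\pm\in L^\infty(\R)$ for all $t>0$. If $H$ is saturated at $\pm\infty$, then $S_t(\pm\delta_0)$ has an atom for small $t>0$.
\end{theorem}

In the last result the solution is considered for all $t\ge0$. An analogous statement holds for $u_{0s}^-$.

\begin{theorem}\label{wait}
Let $H\in W^{1,\infty}(\R)$, $H(0)=0$, and suppose that $H$ is not constant on any half-line $(a,\infty)$. Let $u_0\in\cM(\R)$. Then for $u_{0s}^+$-a.e.\ $x_0$, and in particular at every positive atom, the admissible solution satisfies
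$$
\tau(x_0)\le\frac{2M}{\sup_{p\ge M}|H(p)-H(M)|}<\infty\qquad\text{for all }M>u_0^+\big((x_0-1,x_0+1)\big).
$$
\end{theorem}

\begin{remark}
It would not be enough to impose \eqref{cc} at the atoms. If $H$ is bounded and $u_0$ is the Cantor measure, then $u(t)\equiv u_0$ is an entropy solution without atoms. By \eqref{bound} it differs from $S_tu_0$ for large $t$, unless $H=0$ on $(0,\infty)$. The convergence of $|u(t)|$ in Definition \ref{ent} is also needed: the $N$-waves of zero mass for Burgers' equation tend weakly* to $0$ as $t\to0^+$.
\end{remark}

\section{Problem $(HJ)$: estimates for Lipschitz solutions}\label{s:lip}

In this section $V_0\in\cL$, $V(t)=\cS_tV_0$, $v=V_x$, $m=\osc V_0$ and $W_k=V-kx+tH(k)$. After adding a constant we may assume $0\le V\le m$.

Let $N>0$, and let $\varphi\ge0$ be a bounded Lipschitz function such that
\begin{equation}\label{transport}
(v-N)\varphi_t+[H(v)-H(N)]\varphi_x\le0\quad\text{a.e.\ in }\{v>N\}.
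\end{equation}
The set $\{v>N\}$ has finite measure in every strip $\R\times(0,t)$. We can therefore use $\varphi$ in \eqref{kru} after a cut-off in $x$, and obtain
\begin{equation}\label{weight}
\int(v(x,t)-N)^+\varphi(x,t)\,dx\le\int(v_0(x)-N)^+\varphi(x,0)\,dx\qquad(t>0).
\end{equation}

\begin{lem}\label{where}
Let $v_0$ have compact support, and let $N\neq0$, $t\ge0$. For a.e.\ $x$ with $v(x,t)/N>1$ there is $y\in\supp v_0$ such that $|N(x-y)-tH(N)|\le m$.
\end{lem}

\begin{proof}
By \eqref{sym} we may assume $N>0$. Let $A$ be the compact set $\{W_N(y,0):y\in\supp v_0\}$. By \eqref{cancel}, the function $\varphi=\min\{1,\operatorname{dist}(W_N,A)\}$ satisfies \eqref{transport}, and the right-hand side of \eqref{weight} vanishes. So for a.e.\ $x$ with $v(x,t)>N$ there is $y\in\supp v_0$ with $W_N(x,t)=W_N(y,0)$. This means $N(x-y)-tH(N)=V(x,t)-V_0(y)$.
\end{proof}

\begin{lem}\label{linfty}
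If $t\Delta(N)>2m$, then $v(\cdot,t)/N\le1$ a.e.
\end{lem}

\begin{proof}
By \eqref{sym} we may assume that $N>0$, and that $H(p)-\theta H(N)=-\Delta(N)$ for some $p=\theta N$ with $0<\theta<1$. Define
$$
R(x,s)=\min_{y\le x}W_p(y,s),\qquad F=\theta W_N-R=(W_p-R)-(1-\theta)V+s\Delta(N).
$$
Both functions are Lipschitz. Since $p>0$, the minimum is attained and $0\le W_p-R\le m$. Hence
\begin{equation}\label{Fb}
F(\cdot,0)\le m,\qquad F(\cdot,t)\ge t\Delta(N)-m>m .
\end{equation}

Let $(x,s)$, $s>0$, be a point where $V$ and $R$ are differentiable and $v>N$. There $\partial_xW_p>0$, so $R(x,s)=W_p(y,s)<W_p(x,s)$ for some $y<x$. In particular $R_x(x,s)=0$.

For $(y',s')$ near $(y,s)$ we have $W_p(y',s')\ge R(x,s')$, with equality at $(y,s)$. Thus $(p,R_t(x,s)-H(p))$ belongs to the subdifferential of $V$ at $(y,s)$. Since $V$ is a supersolution, $R_t(x,s)\ge0$. By \eqref{cancel},
$$
(v-N)F_t+[H(v)-H(N)]F_x=-(v-N)R_t\le0\quad\text{at }(x,s).
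$$
Therefore $\varphi=\min\{1,(F-m)^+\}$ satisfies \eqref{transport}. By \eqref{Fb}, $\varphi(\cdot,0)=0$ and $\varphi(\cdot,t)>0$, so \eqref{weight} gives the claim.
\end{proof}

\section{Problem $(HJ)$: data of bounded variation}\label{s:hj}

\begin{prop}\label{gap}
Let $U_0\in\cB$ and $T,\delta>0$. There are $\underline V_0,\overline V_0\in\cL$ with $\underline V_0\le U_0\le\overline V_0$ a.e.\ and
$$
\int_\R\big(\cS_t\overline V_0-\cS_t\underline V_0-\delta\big)^+dx\le\delta\qquad\text{for all }t\in[0,T].
$$
\end{prop}

\begin{proof}
The statement is invariant under \eqref{sym}. Choose a step function $Z$, with finitely many jump points $x_j$, such that $\|Z-U_0\|_\infty\le\delta/4$. Fix $\psi\in C_c^\infty(\R)$ with $|\psi|\le1$, equal to $1$ near each upward jump and to $-1$ near each downward jump.

For small $\ep$, replace each upward jump of $Z$ by a linear ramp on $[x_j,x_j+\ep]$, and each downward jump by a linear ramp on $[x_j-\ep,x_j]$. Call the result $\underline Z$, and set $\overline Z(x)=\underline Z(x+\ep\psi(x))$. Then
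$$
\underline Z\le Z\le\overline Z,\qquad \underline Z(x)=\overline Z(x-\ep\psi(x)),\qquad\|\underline Z'\|=\|\overline Z'\|=\|Z'\| .
$$
Let $\underline V$ and $\overline V$ be the solutions with data $\underline Z$ and $\overline Z$. We claim that for $t\in[0,T]$
\begin{equation}\label{claim}
\overline V(t)-\underline V(t)\le\eta_\ep+r_\ep(\cdot,t),\qquad\|r_\ep(\cdot,t)\|_{L^1}\le2\ep\|Z'\|,
\end{equation}
with constants $\eta_\ep\to0$. The proposition then follows with $\underline V_0=\underline Z-\delta/4$, $\overline V_0=\overline Z+\delta/4$ and $\ep$ small.

\smallskip
\emph{Case 1: $H$ is saturated at no more than one of $\pm\infty$, or $c_+=c_-$.} By \eqref{sym} we may assume that $c_\pm=0$ whenever $H$ is saturated at $\pm\infty$. Let $m=\osc Z$, and let $K$ be a compact neighbourhood of $\supp\psi'$ which contains no $x_j$. For every $(x_0,t_0)\in K\times[0,T]$ there is $N>0$ such that
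\begin{equation}\label{miss}
|N(x_0-x_j)-t_0H(N)|>m\quad\text{for all }j .
\end{equation}
Indeed, otherwise $t_0H(N)/N$ lies, for every $N>0$, within $m/N$ of one of the distinct nonzero numbers $x_0-x_j$. By continuity the index $j$ is the same for all large $N$. Then $t_0>0$ and $H$ is saturated at $+\infty$ with $c_+=(x_0-x_j)/t_0\neq0$, a contradiction. In the same way \eqref{miss} holds for some $N<0$.

The support of $\underline Z'$ lies within distance $\ep$ of the points $x_j$. By \eqref{miss} and Lemma \ref{where}, $\underline V_x$ is bounded near $(x_0,t_0)$, uniformly for small $\ep$. By compactness there is $P$ such that $|\underline V_x|\le P$ in $K\times[0,T]$ for all small $\ep$.

Set $\widetilde V(x,t)=\underline V(x+\ep\psi(x),t)$. An element of the subdifferential of $\widetilde V$ at $(x,t)\in S$ has the form $((1+\ep\psi'(x))p,s)$, where $(p,s)$ is in the subdifferential of $\underline V$ at $(x+\ep\psi(x),t)$. Thus $s+H(p)\ge0$, and $|p|\le P$ if $\psi'(x)\ne0$. It follows that $\widetilde V+\kappa_\ep t$ is a supersolution, where
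$$
\kappa_\ep=\max\big\{|H((1+\sigma)p)-H(p)|:\ |p|\le P,\ |\sigma|\le\ep\|\psi'\|_\infty\big\}\to0 .
$$
Its initial value is $\overline Z$, so $\overline V\le\widetilde V+\kappa_\ep t$. This gives \eqref{claim} with $r_\ep(x,t)=\int_{x-\ep}^{x+\ep}|\underline V_x(y,t)|\,dy$.

\smallskip
\emph{Case 2: $H$ is saturated at both ends and $c_+\ne c_-$.} By \eqref{sym} we may assume that $|H(p)-\gamma|p||\le C$ for all $p$, with $\gamma>0$. The function $\min_{|y-x|\le\gamma t}\overline Z(y)$ is the viscosity solution for the Hamiltonian $\gamma|p|$. Adding $Ct$ to it gives a supersolution for $H$.

With $h=\ep/\gamma$ we obtain $\overline V(h)\le\underline Z+Ch$, and hence $\overline V(t+h)\le\underline V(t)+Ch$. On the other hand,
$$
\overline V(t)-\overline V(t+h)=\int_t^{t+h}H(\overline V_x)\,ds\le Ch+\gamma\int_t^{t+h}|\overline V_x|\,ds .
$$
The last term has $L^1$ norm at most $\ep\|Z'\|$, which proves \eqref{claim}.
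\end{proof}

\begin{prop}\label{semi}
For $U_0\in\cB$ and $t\ge0$ there is a function $\cS_tU_0$, unique up to null sets, such that
\begin{equation}\label{sand}
\cS_t\underline V_0\le\cS_tU_0\le\cS_t\overline V_0\quad\text{whenever }\ \underline V_0,\overline V_0\in\cL,\quad\underline V_0\le U_0\le\overline V_0 .
\end{equation}
Moreover:

\noindent$(a)$ $t\mapsto\cS_tU_0$ is continuous in $L^1_{loc}(\R)$, and $\|\cS_tU_0\|_\infty\le\|U_0\|_\infty$;

\noindent$(b)$ if $Z_n\to U_0$ in $L^1_{loc}(\R)$ and $Z_n'\to U_0'$ strictly, then $\cS_tZ_n\to\cS_tU_0$ in $L^1_{loc}(\R)$, uniformly for bounded $t$;

\noindent$(c)$ $\cS_t$ is a semigroup on $\cB$, and $S_tU_0':=(\cS_tU_0)'$ is a semigroup on $\cM_b(\R)$ which satisfies \eqref{contr} and $E(S_tu_0)\le E(u_0)$;

\noindent$(d)$ \eqref{bound} holds if $t\Delta(N)>2\osc U_0$. If $H$ is not saturated at $\pm\infty$, then $\Delta$ is unbounded on $\{\pm N>0\}$.
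\end{prop}

\begin{proof}
Apply Proposition \ref{gap} with $\delta=1/n$ and $T=n$, and let $\underline V_n,\overline V_n$ be the corresponding solutions. Since $\underline V_n\le\overline V_l$ for all $n,l$,
$$
|\overline V_n-\overline V_l|\le(\overline V_n-\underline V_n)+(\overline V_l-\underline V_l).
$$
Hence both sequences converge in $C([0,T];L^1_{loc}(\R))$, for every $T$, to a common limit. This limit is the only function which satisfies \eqref{sand}, and $(a)$ follows.

For $(b)$, take $\underline V_0,\overline V_0$ as in Proposition \ref{gap}. By Lemma \ref{barrier}$(ii)$, $\underline V_0-\delta\le Z_n\le\overline V_0+\delta$ for large $n$. Therefore $|\cS_tZ_n-\cS_tU_0|\le\cS_t\overline V_0-\cS_t\underline V_0+\delta$, and $\delta$ is arbitrary.

Now apply $(b)$ to $Z_n=\omega_{1/n}*U_0\in\cL$. By \eqref{class}, Lemma \ref{linfty} and lower semicontinuity, $\cS_tU_0\in\cB$ and the inequalities in $(c)$ and $(d)$ hold. Using \eqref{sand} twice, we see that $\cS_t\cS_sU_0$ lies between $\cS_{t+s}\underline V_0$ and $\cS_{t+s}\overline V_0$. So it equals $\cS_{t+s}U_0$.

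Finally, if $\Delta\le C$ on $(0,\infty)$, then $|H(p)/p-H(N)/N|\le C/p$ for $N\ge p>0$. Hence $H(N)/N$ has a finite limit $c_+$, and $|H(p)-c_+p|\le C$ for $p>0$. The case $N<0$ is symmetric.
\end{proof}

\begin{remark}
Consider a bounded discontinuous viscosity solution of $(HJ)$ whose semicontinuous envelopes lie between $\min U_0(x^\pm)$ and $\max U_0(x^\pm)$ at $t=0$. By comparison it satisfies \eqref{sand}, so it equals $\cS_tU_0$ a.e. Such solutions are therefore a.e.\ unique for all continuous $H$ and all $U_0\in\cB$. For $H\in W^{1,\infty}(\R)$ and finitely many jumps, uniqueness is due to \cite{B4}.
\end{remark}

\section{Well-posedness of problem $(CL)$}\label{s:wp}

\subsection{Existence}

\begin{prop}\label{exist}
If $u_0\in\cM_b(\R)$, then $u(t)=S_tu_0$ is a finite admissible solution with potential $U(t)=\cS_tU_0$. Moreover $|u(t)-k|\wto|u_0-k|$ as $t\to0^+$, for all $k\in\R$.
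\end{prop}

\begin{proof}
By Proposition \ref{semi}, $u$ is weakly* continuous, and both $\|u(t)\|$ and $e(t):=E(u(t))$ are nonincreasing. By lower semicontinuity they are continuous at $t=0$. Lemma \ref{resh}$(ii)$ then gives $|u(t)-k|\wto|u_0-k|$.

Fix $s\in(0,T)$. By Proposition \ref{semi}$(d)$ there are $N_-<0<N_+$ such that $N_-\le u(t)\le N_+$ for $t\ge s$. Here $N_\pm$ is finite if $H$ is not saturated at $\pm\infty$; otherwise $N_\pm=\pm\infty$ and the bound is void. Hence $|H(u_r)|\le C_s(1+|u_r|)$ for $t\ge s$, which gives the integrability required in Definition \ref{ent}.

All the measures below obey the same bounds. When evaluating $H$ and $q_k$ on them we may thus replace $H$ by a constant beyond each finite $N_\pm$. After this change Lemma \ref{resh}$(ii)$ applies to $f=H$ and $f=q_k$.

Let $\xi$ be as in Definition \ref{adm}, with support in $\{t>s\}$. For $Z\in\cB$ put $Z_k=Z-kx+tH(k)$ and
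\begin{gather*}
A(t,Z)=\langle|Z'-k|,\xi[Z_k]\rangle,\\
B(t,Z)=\langle|Z'-k|,\xi_t[Z_k]\rangle+\langle q_k(Z'),\xi_x[Z_k]\rangle .
\end{gather*}
By \eqref{kru} and \eqref{cancel}, solutions with data in $\cL$ satisfy
\begin{equation}\label{AB}
A(t'',V(t''))-A(t',V(t'))\le\int_{t'}^{t''}B(t,V(t))\,dt\qquad(t'<t'').
\end{equation}

Weak* convergence is not enough to pass to the limit in $B$, so we restart the approximation many times. Let $t_i=s+i(T-s)/n$ and
$$
V^{n,\ep}(t)=\cS_{t-t_i}\big(\omega_\ep*U(t_i)\big)\qquad\text{for }t_i<t\le t_{i+1},\quad0\le i<n .
$$
For fixed $n$, Proposition \ref{semi}$(b)$--$(c)$ gives $V^{n,\ep}(t)\to U(t)$ in $L^1_{loc}$ as $\ep\to0$, uniformly in $t$. By Lemma \ref{resh},
\begin{gather*}
\lim_{\ep\to0}A(t_i,\omega_\ep*U(t_i))=A(t_i,U(t_i)),\\
\liminf_{\ep\to0}A(t_{i+1},V^{n,\ep}(t_{i+1}))\ge A(t_{i+1},U(t_{i+1})).
\end{gather*}
Sum \eqref{AB} over the $n$ intervals, and note that $A$ vanishes at $t=s$ and $t=T$. It follows that we can choose $\ep_n$ such that $V^n:=V^{n,\ep_n}$ satisfies
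\begin{equation}\label{almost}
\int_s^TB(t,V^n(t))\,dt\ge-\frac1n,\qquad\sup_{s<t\le T}\|V^n(t)-U(t)\|_{L^1(-n,n)}\le\frac1n .
\end{equation}

For $t_i<t\le t_{i+1}$ we have $E(V^n_x(t))\le e(t_i)$. Together with lower semicontinuity, this gives $E(V^n_x(t))\to e(t)$ at every continuity point of the monotone function $e$. At these times $B(t,V^n(t))\to B(t,U(t))$, by Lemma \ref{resh}$(ii)$. The integrands in \eqref{almost} are uniformly bounded, so $\int_s^TB(t,U(t))\,dt\ge0$. This is \eqref{graph}. Taking $\xi$ independent of $w$ gives Definition \ref{ent}$(iii)$.

The same argument applies to
$$
A(t,Z)=\int\zeta Z\,dx,\qquad B(t,Z)=\int\zeta_tZ\,dx-\langle H(Z'),\zeta\rangle,
$$
for any $\zeta\in C_c^1(\R\times(s,T))$. Using both $\zeta$ and $-\zeta$ we get $U_t=-H(u)$.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{prop}\label{compare}
Let $u$ be an admissible solution with potential $U$, and let $V(t)=\cS_tV_0$ with $V_0\in\cL$.

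\noindent$(i)$ If $u$ is finite and $U(0)\le V_0$ in $\R$, then $U(t)\le V(t)$ for all $t$.

\noindent$(ii)$ If $H$ has Lipschitz constant $L$ and $U(0)\le V_0$ in $(-R,R)$, then $U\le V$ for $|x|<R-Lt$.

\noindent Both statements remain true if the inequalities between $U$ and $V$ are reversed.
\end{prop}

\begin{proof}
Let $v=V_x$ and $W=U-V$, and let $g\in C^1(\R)$ be bounded and nonnegative. Set
\begin{gather*}
\mu=g[W]\,|u-v|,\\
\nu=g[W]\big\{\sgn(u_r-v)[H(u_r)-H(v)]+c_+u_s^++c_-u_s^-\big\}.
\end{gather*}

\emph{Step 1: $\mu_t+\nu_x\le0$ in $\mathcal D'(S)$.} Write $z=(x,t)$ and $z'=(x',t')$. Let $\phi(z,z')=\zeta(z)\omega_\ep(x-x')\omega_\ep(t-t')$, where $0\le\zeta\in C_c^1(S)$ and $\ep$ is small. For fixed $z'$ use \eqref{graph} with
$$
k=v(z'),\qquad\xi(z,w)=\phi(z,z')\,g\big(w+kx-tH(k)-V(z')\big).
$$
Put $p=u_r(z)$ and $q=\sgn(p-k)[H(p)-H(k)]$. Below, $g$ and $g'$ are evaluated at $U(z)-V(z')$ and averaged across the jumps of $U$. The integrand in \eqref{graph} with respect to $dz$ is
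\begin{equation}\label{d1}
g\,\big(|p-k|\phi_t+q\phi_x\big)+\phi g'\,\big(kq-H(k)|p-k|\big),
\end{equation}
and the integrand with respect to $du_s^\pm(t)\,dt$ is
\begin{equation}\label{d2}
g\,(\phi_t+c_\pm\phi_x)+\phi g'\,\big(c_\pm k-H(k)\big).
\end{equation}

Now fix $z$, and use Kru\v zkov's inequality for $v$ with the constant $p$ and the Lipschitz test function $z'\mapsto\phi g$. Since $V_{x'}=k$ and $V_{t'}=-H(k)$ a.e.,
\begin{equation}\label{d3}
\int\big\{g\,\big(|p-k|\phi_{t'}+q\phi_{x'}\big)-\phi g'\,\big(kq-H(k)|p-k|\big)\big\}\,dz'\ge0 .
\end{equation}
The integral of $(\partial_{t'}+c_\pm\partial_{x'})(\phi g)$ vanishes, that is,
\begin{equation}\label{d4}
\int\big\{g\,(\phi_{t'}+c_\pm\phi_{x'})-\phi g'\,\big(c_\pm k-H(k)\big)\big\}\,dz'=0 .
\end{equation}
Integrate \eqref{graph} in $dz'$, \eqref{d3} in $dz$, and \eqref{d4} in $du_s^\pm(t)\,dt$, and add. By \eqref{d1}--\eqref{d2} all terms with $g'$ cancel, and so do the derivatives of the mollifiers.

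Let $\ep\to0$. The regular terms converge at the Lebesgue points of $v$, and are dominated by $C(1+|u_r|+|H(u_r)|)$ on $\supp\zeta$. The singular terms converge because $V$ is continuous. This proves Step 1.

\smallskip
\emph{Step 2: $\mu=0$ for a suitable $g$.} Fix $\delta>0$, and let $g=0$ on $(-\infty,\delta]$ and $0<g\le1$ on $(\delta,\infty)$.

In case $(i)$, Lemma \ref{barrier}$(ii)$ gives $s>0$ such that $W\le\delta$, and hence $\mu(t)=0$, for $t\le2s$. Take $\rho\in C_c^1(\R)$ with $\rho\ge0$ and $\rho(0)=1$, and set $\rho_l(x)=\rho(x/l)$. By Step 1,
$$
\langle\mu(t),\rho_l\rangle\le\int_s^T\langle|\nu(t')|,|\rho_l'|\rangle\,dt'\quad\text{for a.e.\ }t .
$$
By $(H_0)$, for every $\eta>0$ there is $C_\eta$ such that
$$
|\nu|\le\eta+C_\eta(|u|+|v|)+|H(u_r)|\chi_{\{|u_r|>1\}} .
$$
Apart from $\eta$, the right-hand side has finite mass in $\R\times(s,T)$. Letting $l\to\infty$ gives $\|\mu(t)\|\le\eta T\|\rho'\|_{L^1}$. Hence $\mu=0$.

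In case $(ii)$, let $R'<R$. Lemma \ref{barrier}$(i)$ gives $\mu(t)=0$ in $(-R',R')$ for small $t$. Since $|\nu|\le L\mu$, Step 1 implies $\mu=0$ for $|x|<R'-Lt$, and we let $R'\to R$.

\smallskip
\emph{Step 3.} Let $G(r)=\int_\delta^rg$. By the chain rule $|G(W)_x|=\mu=0$ in the region considered. So $G(W)=\gamma(t)$ there, with $\gamma$ continuous and $\gamma(0)=0$.

The function $G$ is injective on $(\delta,\infty)$. Hence on the open set $\{\gamma>0\}$ the function $W$ does not depend on $x$. On this set $u=v$, so $W_t=H(v)-H(u)=0$ and $\gamma$ is locally constant. This forces $\gamma\equiv0$, that is, $W\le\delta$. Since $\delta$ is arbitrary, $W\le0$.

For the reversed inequalities use $g(-r)$ in place of $g(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Existence is Proposition \ref{exist}. By Proposition \ref{compare}$(i)$, the potential of any finite admissible solution satisfies \eqref{sand}, so it equals $\cS_tU_0$. The other claims follow from Proposition \ref{semi}. For the last one, note that strict convergence of $u_{0n}$ implies bounded a.e.\ convergence of $u_{0n}((-\infty,x])$.

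$(ii)$ Let $U_0^R\in\cB$ be the primitive of $\chi_{(-R,R)}u_0$ which equals $U_0$ in $(-R,R)$. Consider any admissible solution whose potential equals $U_0$ in $(-R,R)$ at $t=0$. By Propositions \ref{compare}$(ii)$ and \ref{gap}, this potential equals $\cS_tU_0^R$ for $|x|<R-Lt$. This proves uniqueness.

It also shows that $\cS_tU_0^{R'}=\cS_tU_0^R$ in that set whenever $R'>R$. The conditions which define an admissible solution are local in $x$, so these functions patch together to the potential of an admissible solution. The order property follows from \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Only the last claim is not contained in Proposition \ref{semi}$(d)$. Let $|H(p)-c_+p|\le C$ for $p\ge0$, and let $u(t)=S_t\delta_0\ge0$. Then $|U_t+c_+U_x|\le C$, so $U(t)$ has a jump of size at least $1-2Ct$ at $x=c_+t$. The other sign is symmetric.
\end{proof}

\section{The compatibility condition}\label{s:comp}

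In this section $H$ is bounded and $u$ is an entropy solution. Adding the equation to the entropy inequality, or subtracting it, we find that
\begin{equation}\label{mk}
\partial_t(u-k)^\pm+\partial_xq_k^\pm(u)=-m_k ,
\end{equation}
with the same nonnegative Radon measure $m_k$ on $S$ for both signs.

As in \cite{B3}, letting $k\to\pm\infty$ gives $\partial_tu_s^\pm\le0$. Thus $u_s^\pm(t)\le u_s^\pm(t')\le u^\pm(t')$ for $t'<t$ outside a null set. As $t'\to0$ we get $u_s^\pm(t)\le u_0^\pm$, and hence $u_s^\pm(t)\le u_{0s}^\pm$. To obtain \eqref{lambda}, choose densities at a countable dense set of such times and extend them by right continuity.

Fix $k$ and omit it from $W_k$, $q_k^\pm$, $q_k$ and $m_k$. Let $J^\pm$ be the set of atoms of $u_0^\pm$, let $J=J^+\cup J^-$, and let $\sigma$ be the nonatomic part of $u_{0s}$. The derivative $W_t=-(q^+-q^-)$ is bounded. Hence $W$ is Lipschitz in $t$, uniformly in $x$, and $W(\cdot,t)$ is continuous outside $J$ for every $t$. We write $W_R$ and $W_L$ for its right and left limits in $x$.

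By \eqref{mk}, the function $x\mapsto\int q^\pm\beta\,dt$ belongs to $BV_{loc}(\R)$ for every $\beta\in C_c^1(0,T)$. Its one-sided limits define traces $q_R^\pm(x,\cdot),q_L^\pm(x,\cdot)\in L^\infty(0,T)$ at every $x$. Taking upper limits of their mollifications in $t$, we may assume that they are Borel functions of $(x,t)$. They have the following properties:
\begin{itemize}
\item the right and left traces agree except for countably many $x$;
\item $\partial_tW_R=-(q_R^+-q_R^-)$, and likewise for $W_L$;
\item \eqref{cc} means that $q_R^\mp(x_0,t)\le0\le q_L^\mp(x_0,t)$ for a.e.\ $t<\tau(x_0)$.
\end{itemize}
If $x\in J^\pm$, then $(u-k)^\mp$ has no atom at $x$, and \eqref{mk} yields
\begin{equation}\label{line}
m=(q_L^\mp-q_R^\mp)\,dt\ge0\quad\text{on }\{x\}\times(0,T).
\end{equation}

\begin{lem}\label{identity}
Let $g\in C^1(\R)$ and $\mathcal E_g:=\partial_t\big(g[W]\,|u-k|\big)+\partial_x\big(g(W)q\big)$. Then
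\begin{equation}\label{Eg}
\tfrac12\mathcal E_g=-g(W)\chi_{\{x\notin J\}}m+g'(W)\Lambda+\sum_\pm\sum_{x\in J^\pm}\big[g(W_R)q_R^\mp-g(W_L)q_L^\mp\big]\,\delta_x\otimes dt,
\end{equation}
where $\Lambda=\lambda\,(q_R^-\sigma^+-q_R^+\sigma^-)\otimes dt$.
\end{lem}

\begin{proof}
Let $a=|u-k|$, and let the superscript $\ep$ denote mollification in $t$ only. For fixed $t\in(\ep,T-\ep)$, the functions $W^\ep$ and $q^\ep$ belong to $BV_{loc}(\R)$, and $\partial_ta^\ep+\partial_xq^\ep=-2m^\ep$. We compute the measure
$$
\partial_t\big(g[W^\ep]a^\ep\big)+\partial_x\big(g(W^\ep)q^\ep\big).
$$

On $\R\setminus J$ the product and chain rules give
$$
-2g(W^\ep)m^\ep+g'(W^\ep)\big\{W_t^\ep a^\ep+q_R^\ep\,\partial_xW^\ep\big\}.
$$
The absolutely continuous part of the braces is $W_t^\ep|u_r-k|^\ep+q^\ep(u_r-k)^\ep$. Since $W_t$ and $q$ are bounded, it converges in $L^1_{loc}(S)$ to $W_t|u_r-k|+q\,(u_r-k)=0$. By \eqref{lambda} the singular part of the braces is
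$$
2\lambda^\ep\big((q_R^-)^\ep\sigma^+-(q_R^+)^\ep\sigma^-\big).
$$
As a measure on $S$ it converges to $2\Lambda$, by dominated convergence. Since $W$ is Lipschitz in $t$, we also have $g(W^\ep)\chi_{\{x\notin J\}}m^\ep\to g(W)\chi_{\{x\notin J\}}m$ in $\mathcal D'(S)$.

At $x\in J^\pm$ the mass of $g[W^\ep]a^\ep$ is $\pm[G(W_R^\ep)-G(W_L^\ep)]$, where $G'=g$. Adding its time derivative to the jump of $g(W^\ep)q^\ep$ gives
$$
2\big[g(W_R^\ep)(q_R^\mp)^\ep-g(W_L^\ep)(q_L^\mp)^\ep\big].
$$
Locally this is bounded in modulus by $C|u_0(\{x\})|+C(q_L^\mp-q_R^\mp)^\ep$. By \eqref{line}, the integrals of these bounds over a compact time interval are dominated, uniformly for small $\ep$, by a locally summable function of $x\in J$. So we can pass to the limit in the sum.

Finally, $g[W^\ep]\to g[W]$ locally uniformly, $q^\ep\to q$ in $L^1_{loc}(S)$, and by \eqref{lambda} $a^\ep\to a$ locally in total variation on $S$. Thus the expression we started from converges to $\mathcal E_g$.
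\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Admissibility is equivalent to $\mathcal E_g\le0$ for all $k$ and all nonnegative $g\in C^1(\R)$. Indeed, this is \eqref{graph} for products $\xi=\zeta(x,t)g(w)$. A general $\xi$, together with $\xi_t$ and $\xi_x$, is a locally uniform limit of sums $\sum_i\xi(x,t,w_i)g_i(w)$, where $\{g_i\}$ is a fine partition of unity.

Assume the compatibility condition. For $\sigma^\pm$-a.e.\ $x$ the right and left traces agree, so $q_R^\mp=0$ for a.e.\ $t<\tau(x)$. For $t>\tau(x)$ we have $\lambda=0$. Hence $\Lambda=0$. At $x\in J^\pm$ the bracket in \eqref{Eg} is nonpositive for a.e.\ $t<\tau(x)$, by \eqref{cc}. For $t>\tau(x)$ we have $W_R=W_L$, and the bracket is nonpositive by \eqref{line}. Thus $\mathcal E_g\le0$.

Conversely, let $\mathcal E_g\le0$ for all $g\ge0$. Restricting \eqref{Eg} to $\{x\notin J\}$ gives $g'(W)\Lambda\le g(W)m$ there. The choices $g(w)=(1\pm\sin nw)/n$ and $g(w)=(1\pm\cos nw)/n$ yield
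$$
|\Lambda|\le\big(|\cos nW|+|\sin nW|\big)|\Lambda|\le\frac4n\,m .
$$
So $\Lambda=0$, which gives \eqref{cc} for $\sigma^\pm$-a.e.\ $x_0$.

At $x_0\in J^\pm$ we get $g(W_R)q_R^\mp\le g(W_L)q_L^\mp$ for a.e.\ $t$. By density, the null set can be chosen independently of $g$. For $t<\tau(x_0)$ we have $W_R\ne W_L$, so $g$ can vanish at either of these values and be positive at the other. This gives \eqref{cc} at $x_0$.

So far the exceptional set of points $x_0$ depends on $k$. We take the union of these sets over rational $k$. The remaining values of $k$ follow by continuity, since $|q_k^\pm(p)-q_{k'}^\pm(p)|\le\osc_{[k,k']}H$ for all $p$ and $k<k'$.
\end{proof}

\section{Waiting times}\label{s:wait}

We compare $u$ with a periodic solution, to which Theorem \ref{smooth} applies after subtracting its mean.

\begin{proof}[Proof of Theorem \ref{wait}]
Let $x_0$ be a point where $u_0(\{x_0\})\ge0$ and \eqref{cc} holds for $q_k^-$. By Theorem \ref{equiv} this is the case $u_{0s}^+$-a.e. We may assume $x_0=0$ and $\tau:=\tau(0)>0$.

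Let $\ep=M-u_0^+((-1,1))>0$. For $t<\tau$ the measure $u+\ep\delta_0$ is an entropy solution which satisfies the compatibility condition, so it is admissible. We rename it $u$. Then
\begin{equation}\label{atom}
u_0^+((-1,1))=M,\qquad u(t)(\{0\})\ge\ep\quad\text{for }t<\tau .
\end{equation}

Let $\tilde u_0$ be the sum of all integer translates of $\chi_{(-1,1)}u_0^+$. It is $1$-periodic with mass $M$ per period, and $\tilde u_0\ge u_0$ in $(-1,1)$. By uniqueness the corresponding admissible solution $\tilde u$ is periodic.

The measure $\tilde u-M$ is the admissible solution for the flux $\widetilde H(p)=H(M+p)-H(M)$, and the primitive of $\tilde u_0-M$ has oscillation at most $M$. Apply \eqref{bound} to the truncated data used in the proof of Theorem \ref{main}$(ii)$. This gives $\tilde u(t)\le M+N$ whenever $N>0$ and $t\widetilde\Delta(N)>2M$, where $\widetilde\Delta$ is \eqref{Delta} for $\widetilde H$. Since $\widetilde H$ is bounded, $\liminf_{N\to\infty}\widetilde\Delta(N)\ge|\widetilde H(p)|$ for every $p>0$. Hence the atoms of $\tilde u$ at the integers disappear at a common time
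$$
\tilde\tau\le\frac{2M}{\sup_{p\ge M}|H(p)-H(M)|}.
$$
Their mass is continuous in $t$, so $\tilde u(\tilde\tau)(\{0\})=0$. It remains to prove $\tau\le\tilde\tau$.

Let $\hat u$ be the admissible solution with datum $\tilde u_0+(u_0-\tilde u_0)^+$. Then $\hat u\ge\tilde u$, and $\hat u\ge u$ for $t<\tau$. The data of $\hat u$ and $\tilde u$ agree in $(-1,1)$, so we can choose potentials with $\hat U(0)=\tilde U(0)$ there. For $t<\tilde\tau$ both solutions have positive atoms at $\pm1$. By Theorem \ref{equiv} both satisfy
\begin{equation}\label{wall}
q_R^-\le0\le q_L^-\quad\text{at }x=\pm1,\ \text{for every $k$ and a.e.\ }t<\tilde\tau .
\end{equation}

For $Y\in\{\hat U,\tilde U\}$ define
$$
Y^*=Y\ \text{ for }|x|<1,\qquad Y^*=\tilde U\pm C\ \text{ for }\pm x>1 .
$$
Choose $C$ so large that both functions $Y^*$ jump upwards at $\pm1$ for all $t\le\tilde\tau$. We check that $u^*=Y^*_x$ is an entropy solution on $(0,\tilde\tau)$.

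Condition $(ii)$ of Definition \ref{ent} is clear. Condition $(i)$ is inherited from $\hat u$ and $\tilde u$, because all the jumps at $\pm1$ are continuous in $t$. For $(iii)$, consider $\partial_t(u^*-k)^-+\partial_xq_k^-(u^*)$. It is nonpositive away from the lines $x=\pm1$. These lines are not charged by $(u^*-k)^-$, so each contributes $(q_R^--q_L^-)\,dt$, which is nonpositive by \eqref{wall}. Together with the equation this gives $(iii)$.

The compatibility condition for $u^*$ holds at $\pm1$ by \eqref{wall}, and elsewhere it is inherited. The two choices of $Y$ give the same initial datum. By Corollary \ref{cor}, $\hat u=\tilde u$ in $(-1,1)$ for $t\le\tilde\tau$.

If $\tilde\tau<\tau$, it follows that $u(\tilde\tau)(\{0\})\le\tilde u(\tilde\tau)(\{0\})=0$, which contradicts \eqref{atom}.
\end{proof}

\end{document}
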